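# Near-Optimal Imaging of the Current Patterns of Interacting Atoms in an Optical Lattice by Global Quenches

Claude

*Autonomous unpublished manuscript*

**Abstract.** A unidirectional quench of an optical lattice turns currents into density modulations, but it responds weakly to currents that vary slowly along the flow. We show that a preceding pulse of a weak parabolic potential removes this defect, and we determine the cost of the measurement. On an $L\times L$ lattice with control potentials of curvature at most $\kappa$, of order $\min(L,1/\kappa)/\epsilon^2$ snapshots taken after a bounded time are necessary and, up to logarithms, sufficient to find every bond current to accuracy $\epsilon$. The method applies to bosons and fermions and uses no superlattice or site addressing. The interactions stay on, may be long-ranged, and need not be known. For a single species, repeated pulses give every local number-conserving correlation function at a cost logarithmic in $L$.

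---

Vortex lattices, Meissner phases and quantum Hall edges are recognized by their currents, whereas a quantum gas microscope records occupation numbers. Killi and Paramekanti proposed connecting the two by suddenly weakening the hopping along one axis, and illustrated the idea with condensates and free fermions [1]. With Trotzky, they gave a short-time inversion formula and noted that it fails for a current that is uniform along the flow [2].

Later methods are quantitative but need further resources. Rotations in isolated double wells read out individual bonds [3–5]. They require a superlattice, and interactions within a well generally distort the rotation. Free evolution gives access to correlation matrices [6,7]. Closest to our aim, Kiser, McGinley and Malz found numerically that free evolution in a quasiperiodic potential yields local currents at a size-independent cost [8]. These schemes require the interactions to be switched off. Interacting evolution can be used if it is known and can be simulated classically [9], while matter-wave imaging releases the atoms from the lattice [10]. This leaves a basic question: *How many snapshots does a current map cost if the controls are smooth and global, and the interactions are neither removed nor known?*

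In this paper we answer this question up to logarithmic factors. To see the idea, picture a stretch of a row with the same current on every bond. Cutting the transverse bonds produces no signal there, because each site gains as many atoms as it loses. Now first freeze the atoms and imprint a phase $\pm\alpha x^2$, as in the trap-induced Talbot effect [11]. Averaged over the two signs, the current on bond $x$ is multiplied by $\cos[\alpha(2x+1)]$. This known factor varies along the row, so atoms accumulate at a rate that reveals the current.

We prove (i) an upper bound on the cost of mapping an arbitrary current pattern, (ii) a matching lower bound for all protocols with such controls, which shows that the quench of Refs. [1,2] alone has a worst-case cost at least linear in $L$, and (iii) an extension to all local number-conserving observables. The proofs treat the full quantum dynamics, with no cutoff on boson occupations.

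***Lattice gas and global controls.* —** Consider bosons or fermions on an open $L\times L$ square lattice, $L\ge2$, with $\hbar=1$ and $H=K_x+K_y+D$, where

$$
K_\mu=-\sum_{\bf r}\big(E_{{\bf r}\mu}+E_{{\bf r}\mu}^\dagger\big),\qquad E_{{\bf r}\mu}=J_{{\bf r}\mu}\,b^\dagger_{{\bf r}+\hat\mu}b_{\bf r},
$$

$$
D=\sum_{\bf r}V_{\bf r}n_{\bf r}+\tfrac12\sum_{\bf r,r'}U_{\bf rr'}\,b^\dagger_{\bf r}b^\dagger_{\bf r'}b_{\bf r'}b_{\bf r}.
$$

The complex hoppings describe any flux pattern. We choose the energy unit so that $|J_{{\bf r}\mu}|\le1$, $\sum_{\bf r'}|U_{\bf rr'}|\le1$, and $|V_{\bf r}-V_{\bf r'}|\le1$ for neighboring sites. This covers contact and dipolar interactions. Apart from these bounds, the couplings are unknown. The current from ${\bf r}$ to ${\bf r}+\hat\mu$ is $j_{{\bf r}\mu}=-2\,{\rm Im}\langle E_{{\bf r}\mu}\rangle$.

The initial state may be mixed or out of equilibrium. We assume that, for some $\nu\ge1$,

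$$
\langle n_{\bf r}^q\rangle\le(\nu q)^q\quad(q=1,2,\dots),\qquad {\rm Var}\,N_I\le\nu|I|, \tag{1}
$$

where $N_I$ counts the atoms in a segment $I$ of a row or column. The first condition is automatic for fermions. The second says that number fluctuations are normal.

In one *run*, a fresh copy of the state evolves under

$$
H(t)=\lambda_x(t)K_x+\lambda_y(t)K_y+D+\sum_{\bf r}W_{\bf r}(t)n_{\bf r},\qquad 0\le\lambda_\mu\le1, \tag{2}
$$

for at most a fixed time $t_*\ge1$. All occupations are then recorded. The control potential $W$ may have any tilt, but its second differences are bounded in modulus by $2\kappa$, with $0\le\kappa\le1$. Thus $W=\pm\kappa(x^2+y^2)$ is allowed, and the quench of Ref. [1] has $W=0$. The relevant length is

$$
\ell=\min(L,1/\kappa).
$$

Throughout, $\epsilon\le1/6$ is the accuracy and $\delta\le1/5$ is the failure probability. Constants $C$ may change from line to line, but never depend on $L$, $\epsilon$ or $\delta$.

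***Short-time signals of an interacting gas.* —** Our protocols consist of *rounds*. In round $i$, both hoppings are off for a time $t_i$ while $W$ imprints a phase. Then $W$ is removed, and the hopping along one axis $\mu_i$ is restored for a time $t_i$.

Let $\varphi^{(i)}_{\bf r}$ be the total phase $\int W_{\bf r}\,dt$ imprinted up to round $i$. We keep it fixed as the times vary by adjusting $W$. If $t_i=0$, the round is omitted and its phase is supplied by the next round performed. A phase imprinted just before imaging has no effect.

Let $K^{(i)}$ be $K_{\mu_i}$ with each $E_{{\bf r}\mu_i}$ multiplied by $\exp[i(\varphi^{(i)}_{{\bf r}+\hat\mu_i}-\varphi^{(i)}_{\bf r})]$, and write $\mathcal L_A=i[A,\cdot\,]$. Commuting all phases to the end shows that, after $p$ rounds, a function $F$ of the occupations has mean

$$
Y(t_1,\dots,t_p)=\langle\,\mathcal U_1\cdots\mathcal U_pF\rangle,\qquad \mathcal U_i=e^{t_i\mathcal L_D}\,e^{t_i\mathcal L_{K^{(i)}+D}}. \tag{3}
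$$

The coefficient of $t_1\cdots t_p$ is

$$
\Gamma=\langle\mathcal L_{K^{(1)}+2D}\cdots\mathcal L_{K^{(p)}+2D}F\rangle. \tag{4}
$$

We extract $\Gamma$ by polynomial interpolation, a tool from Hamiltonian learning [12,13]. For bosons we cannot assume that the Taylor series of $Y$ converges. We control its remainder by a moment estimate in the spirit of Refs. [14,15]. A *word of degree $m$* is a product, in any order, of $m$ creation and $m$ annihilation operators.

**Lemma.** *Let $F$ be a word of degree $g$ that is diagonal in the occupations, and set $v=1$. Alternatively, let $p=1$, let $F=N_I$ with $I$ along $\mu_1$, and set $g=1$, $v=|I|$. For all integers $k\ge p$ and $R\ge(k+1)^p$, at most $2R$ runs give an estimator of $\Gamma$ with*

$$
|{\rm bias}|\le C\,2^{-k},\qquad {\rm variance}\le C\,v\,k^{6p}/R. \tag{5}
$$

*Each run lasts at most unit time, and each nonzero $t_i$ is at least $t_{\min}=1/(Ck^3)\le1/2$. The constants depend only on $\nu,p,g$. The schedule of runs does not depend on the position of $F$.*

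*Proof.* Particle number is conserved, each number sector is finite-dimensional, and all moments are finite. This justifies the differentiations below.

(a) *Moments.* Put $f(n)=(n+q)^q$ and $M_q(t)=\max_{\bf r}\langle f(n_{\bf r})\rangle_t$. The increment $G(n)=f(n+1)-f(n)$ is nondecreasing and obeys $0\le G(n)\le eq(n+q)^{q-1}$. We have $[f(n_{\bf r}),b^\dagger_{\bf r}b_{\bf r'}]=b^\dagger_{\bf r}G(n_{\bf r})b_{\bf r'}$. The Cauchy–Schwarz and Hölder inequalities give

$$
|\langle b^\dagger_{\bf r}G(n_{\bf r})b_{\bf r'}\rangle|\le\langle n_{\bf r}G(n_{\bf r})\rangle^{1/2}\langle n_{\bf r'}G(n_{\bf r})\rangle^{1/2}\le eqM_q .
$$

At most two bonds at a site are active, so $|d\langle f(n_{\bf r})\rangle/dt|\le4eqM_q$. By Eq. (1) and Grönwall's inequality, $M_q(t)\le(Bq)^q$ for $t\le1$, with $B=e^{4e}(\nu+1)$.

For a word $X$ of degree $m$, the operator $X^\dagger X$ is diagonal. It is bounded by the product of $n_{\bf r}+m$ over the $2m$ letters of $X$. Hence

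$$
|\langle X\rangle_t|\le\langle X^\dagger X\rangle_t^{1/2}\le M_{2m}^{1/2}\le(2Bm)^m. \tag{6}
$$

(b) *Commutators.* Expand nested commutators of $F$ with $D$ or $K^{(i)}+D$ into words, and track the sum of the moduli of the coefficients. On a word of degree $m$:

- Hopping moves one letter by one site and costs a factor at most $4m$.
- The interaction inserts one density operator and costs a factor at most $2m$.
- The potential multiplies the word by the sum of $V$ over its creation operators minus the sum over its annihilation operators. This number vanishes for $F$ and changes by at most 1 per hop.

The $n$th commutator therefore costs at most $7(g+n-1)$. For $F=N_I$, the first commutator leaves at most four words, at the ends of $I$, so the same bounds hold with $g=1$. By Eq. (6), every $n$-fold commutator has an expectation value bounded by

$$
7^n\frac{(g+n-1)!}{(g-1)!}\,[2B(g+n)]^{g+n}\le n!\,(C_1n)^n, \tag{7}
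$$

where $C_1\ge1$ depends only on $\nu$ and $g$.

(c) *Remainder.* Take all $t_i\le T=1/(16pC_1k)$. Apply Taylor's formula to the $2p$ exponentials in Eq. (3), from the innermost outward, keeping total degree at most $k$. This gives a polynomial $P$ whose coefficient of $t_1\cdots t_p$ is $\Gamma$.

There is one remainder term for each way of distributing $k+1$ commutators among the exponentials. Each is evaluated in states reached by a shortened sequence, so Eq. (7) applies. The multinomial theorem gives

$$
|Y-P|\le[2pTC_1(k+1)]^{k+1}\le4^{-k-1}.
$$

(d) *Interpolation.* Use the nodes $T\sin^2(\pi a/2k)$, $a=0,\dots,k$. The nonzero nodes are at least $t_{\min}=T/k^2$. Let $w_a$ be the derivative at zero of the $a$th Lagrange basis polynomial. These weights alternate in sign. Applying them to the shifted Chebyshev polynomial, which equals $(-1)^a$ at the nodes, gives $\sum_a|w_a|=2k^2/T$.

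Summing $P$ over the product grid with weights $w_{a_1}\cdots w_{a_p}$ gives exactly $\Gamma$. Our estimator is the same sum with $P$ replaced by the sample means of $F$. Its bias is at most $(2k^2/T)^p4^{-k-1}\le C2^{-k}$.

(e) *Noise.* A word $F$ has bounded variance by Eq. (6). The change in $N_I$ during a run is the time integral of two current operators. By Eq. (6), its final standard deviation is at most $\sqrt{\nu|I|}+8B$. A single run thus has variance at most $Cv$ in both cases. Distribute $R$ runs over the grid in proportion to the moduli of the weights, rounding up. The variance of the estimator is then at most $Cv(2k^2/T)^{2p}/R$. ∎

***Currents from a parabolic pulse.* —** One round suffices to map the currents.

**Theorem 1.** *For every model above and every state obeying Eq. (1), all bond currents can be estimated simultaneously to within $\epsilon$, with probability at least $1-\delta$, from*

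$$
N\le C\,\frac{\ell}{\epsilon^2}\,\log^9\!\frac1\epsilon\,\log\frac L\delta \tag{8}
$$

*snapshots, where $C$ depends only on $\nu$. Neither the protocol nor the data analysis uses the values of $J$, $V$ or $U$.*

*Proof.* Fix a row, and write $j_x$ for the current on the bond $(x,x+1)$. Set $\alpha=\kappa t_{\min}<\pi/4$. Imprint one of the three phases $0,\pm\alpha(x^2+y^2)$ and release along $x$. The required curvature is at most $\kappa$.

Put $\theta_x=\alpha(2x+1)$ and $c_x=\cos\theta_x$. After the imprint, the current on bond $x$ is $-2\,{\rm Im}(e^{\pm i\theta_x}\langle E_x\rangle)$. Its average over the two signs is $c_xj_x$.

Take $F=N_I$ with $I=\{x+1,\dots,x'\}$. Since $D$ commutes with $N_I$, the three signals (4) obey

$$
\Gamma_0=j_x-j_{x'},\qquad \tfrac12(\Gamma_++\Gamma_-)=c_xj_x-c_{x'}j_{x'}.
$$

Eliminating $j_{x'}$ gives the exact inversion formula

$$
\boxed{\;j_x=\frac{\tfrac12(\Gamma_++\Gamma_-)-c_{x'}\Gamma_0}{c_x-c_{x'}}\;} \tag{9}
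$$

The phases $\theta_{x'}$ advance in steps of $2\alpha<\pi/2$. Among the $\lceil\pi/\alpha\rceil$ values following $x$, one therefore has $c_{x'}\ge1/\sqrt2$ and another has $c_{x'}\le-1/\sqrt2$. For at least one of these, $|c_x-c_{x'}|\ge1/\sqrt2$, and we use that one. If this bond lies outside the lattice, or if $\kappa=0$, we end $I$ at the wall and use $j_x=\Gamma_0$.

In every case the coefficients of the signals are bounded, and $|I|\le Ck^3\ell$. The Lemma gives an estimator of $j_x$ with bias at most $C2^{-k}$ and variance at most $C\ell k^9/R$. Choose $k=\lceil\log_2(C/\epsilon)\rceil$ and $R=\lceil C\ell k^9/\epsilon^2\rceil$. By Chebyshev's inequality, the error is then below $\epsilon$ with probability at least $3/4$.

The median of $O(\log(L/\delta))$ repetitions fails with probability at most $\delta/2L^2$. The same snapshots serve all $x$ bonds, and a second set, released along $y$, serves the rest. A union bound completes the proof. ∎

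For a single bond, $\log(1/\delta)$ replaces $\log(L/\delta)$. The proof also covers the following variants.

- $D$ may change with the lattice depth, provided it obeys the same bounds.
- A conserved spin acts as an extra row label, so spin-resolved images give the spin currents of the Fermi–Hubbard model.
- Without the variance condition in Eq. (1), we still have ${\rm Var}\,N_I\le4\nu^2|I|^2$. Then $\ell^2\log^{12}(1/\epsilon)$ replaces $\ell\log^9(1/\epsilon)$. This version holds for *every* fermionic state.
- Anticonfinement is unnecessary. The signals for phases $n\alpha x^2$ obey a recurrence in $n$ with characteristic polynomial $(z^2-2c_xz+1)(z^2-2c_{x'}z+1)$. The signal at $n=-1$ is therefore a bounded combination of those at $n=0,1,2,3$, and one takes $\alpha$ three times smaller.

***Bosons in a long vortex.* —** We next show that the factor $\ell/\epsilon^2$ cannot be improved. The hard case is an elongated current loop, like those found in the stripe flux pattern of Ref. [1].

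**Theorem 2.** *There are constants $C,\epsilon_0>0$, depending only on $t_*$, with the following property. Suppose a protocol built from runs of the form (2), possibly chosen adaptively, achieves the accuracy and confidence of Theorem 1 for all models and states considered there. If $\epsilon\le\epsilon_0$, it uses*

$$
N\ge\frac{\ell}{C\epsilon^2}\log\frac1\delta \tag{10}
$$

*snapshots. This many are needed even to decide the sense of circulation of one stationary condensate. The condensate is a ground state if $\epsilon\le1/(7\sqrt\ell)$.*

*Proof.* (a) *Two models.* Set $\Lambda=\max(2,\lfloor\ell\rfloor)$, so that $\ell/2\le\Lambda\le2\ell$ and $\kappa\le2/\Lambda$. Take $D=0$ and keep only the bonds of a two-leg ladder with rungs $x=1,\dots,\Lambda$. Wavefunctions vanish at $x=0$ and $x=\Lambda+1$. Let $(S\psi)_x=\psi_{x-1}$, and let Pauli matrices $\tau^{x,y,z}$ act on the leg index. Define

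$$
\gamma=\frac{\pi}{\Lambda+1},\qquad f_x=\frac{\sin\gamma x}{\sqrt{\Lambda+1}},\qquad \xi_x=\frac{f_{x+1}-f_{x-1}}{f_x}=2\sin\gamma\cot\gamma x .
$$

Note that $|\xi_x|\le2/\min(x,\Lambda+1-x)$. The single-particle Hamiltonian is $h_\eta=h_0+\eta h'$, with

$$
h_0=-\tfrac12\big(S+S^\dagger+J_\perp\tau^x\big),\qquad h'=\tfrac12\big[-i\tau^z(S-S^\dagger)+\xi\tau^y\big], \tag{11}
$$

where $J_\perp=1/\Lambda$ and $\eta=\pm3\epsilon$. All hoppings have modulus at most 1.

The normalized orbital $u=f\otimes(1,1)$ is an eigenvector of $h_0$, and $h'u=0$ by the choice of $\xi$. Put $\Lambda$ bosons in $u$. This state is stationary for both signs of $\eta$. Its site occupations are binomial with mean at most 1, and $N_I$ is binomial with mean at most $|I|$, so Eq. (1) holds with $\nu=1$.

The current on the upper leg is $-\eta\Lambda f_xf_{x+1}$. At $x=\lfloor\Lambda/2\rfloor$ its modulus is at least $|\eta|/2>\epsilon$. A successful protocol therefore determines the sign of $\eta$.

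(b) *Ground state.* In the eigenbasis of $\tau^x$,

$$
2h_\eta+2\cos\gamma+J_\perp=\begin{pmatrix}\Delta&\eta Q^\dagger\\ \eta Q&\Delta+2J_\perp\end{pmatrix},
$$

where $\Delta=2\cos\gamma-S-S^\dagger$ and $Q=-i(S-S^\dagger+\xi)$. For $\psi_x=f_xz_x$,

$$
\langle\psi,\Delta\psi\rangle=\sum_xf_xf_{x+1}|z_{x+1}-z_x|^2,
$$

$$
(Q\psi)_x=i\big[f_{x+1}(z_{x+1}-z_x)+f_{x-1}(z_x-z_{x-1})\big].
$$

Neighboring nonzero values of $f$ differ by at most a factor 2, so $\|Q\psi\|^2\le5\langle\psi,\Delta\psi\rangle$. Completing the square shows that the block matrix is nonnegative, with kernel spanned by $u$, whenever $5\eta^2<2J_\perp$. This holds if $\epsilon\le1/(7\sqrt\ell)$. The energy of $u$ is negative, so it also lies below that of the disconnected sites.

(c) *Smoothness of the reference evolution.* Fix any run. Remove $W$ by the gauge transformation $\exp(i\int_0^tW\,dt')$, which does not affect snapshots. The rung terms acquire phases, and $S$ becomes $S_\theta=e^{i\theta}S$. Here $\theta$ is real and diagonal, and along each leg

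$$
|\theta_{x+1}-\theta_x|\le2\kappa t_*\le C/\Lambda.
$$

We extend $\theta$ by constants at the ends. Denote the resulting Hamiltonian, including the factors $\lambda_\mu(t)$, by $h_\eta(t)=h_0(t)+\eta h'(t)$. Let $u_\eta(t)$ be its solution starting from $u$.

Put $(\nabla\psi)_x=\psi_x-\psi_{x-1}$ for $1\le x\le\Lambda+1$. For any unit vector $\psi$,

$$
\|(S_\theta-e^{i\theta})\psi\|\le\|\nabla\psi\|,\qquad \|(S_\theta^\dagger-e^{-i\theta})\psi\|\le\|\nabla\psi\|+C/\Lambda. \tag{12}
$$

Since $J_\perp=1/\Lambda$, the solution at $\eta=0$ obeys $i\dot u_0=-\lambda_x\cos\theta\,u_0$ up to an error of norm at most $\|\nabla u_0\|+C/\Lambda$. Applying $\nabla$, whose norm is at most 2, gives

$$
\|\nabla\dot u_0\|\le3\|\nabla u_0\|+C/\Lambda .
$$

Initially $\|\nabla u\|\le\gamma$, so Grönwall's inequality gives $\|\nabla u_0(t)\|\le C/\Lambda$ for $t\le t_*$. Now apply Hardy's inequality, $\sum_{x\ge1}|\psi_x|^2/x^2\le4\|\nabla\psi\|^2$, from each end of the ladder. It yields $\|\xi u_0(t)\|\le C/\Lambda$.

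(d) *The circulation mainly changes a phase.* Define the real diagonal matrix $\chi(t)=\int_0^t\lambda_x\tau^z\sin\theta\,dt'$. By Eq. (12) and part (c),

$$
\|(h'(t)-\dot\chi)u_0\|\le C/\Lambda .
$$

The trial solution $e^{-i\eta\chi}u_0$ has residual

$$
\big(h_\eta(t)-i\partial_t\big)e^{-i\eta\chi}u_0=[h_\eta(t),e^{-i\eta\chi}]u_0+\eta e^{-i\eta\chi}\big(h'(t)-\dot\chi\big)u_0 .
$$

The last term has norm at most $C|\eta|/\Lambda$, and so does each part of the commutator term. For the legs, use $|\chi_{x+1}-\chi_x|\le C/\Lambda$. For the $J_\perp$ rungs, use $|\chi|\le t_*$. For the $\xi$ rungs, use the bound on $\|\xi u_0\|$.

Duhamel's formula now gives $\|u_\eta-e^{-i\eta\chi}u_0\|\le C\epsilon/\Lambda$. Taking moduli site by site,

$$
\big\|\,|u_\eta|-|u_{-\eta}|\,\big\|\le C\epsilon/\Lambda. \tag{13}
$$

(e) *Statistics.* Define the overlap of two probability distributions as $\sum\sqrt{P_+P_-}$. It is multiplicative for independent samples and cannot decrease when data are discarded. By Eq. (13), the position distributions of one atom in the two models have overlap at least $1-C\epsilon^2/\Lambda^2$. A snapshot is the histogram of $\Lambda$ independent positions, so its overlap is at least $1-C\epsilon^2/\Lambda$.

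This bound holds for every choice of controls. Conditioning successively on earlier outcomes, $N$ adaptive runs have overlap at least $(1-C\epsilon^2/\Lambda)^N$. A test with both error probabilities at most $\delta$ requires overlap at most $2\sqrt\delta$, by Cauchy–Schwarz on its two decision regions. For $\epsilon\le\epsilon_0$, comparing these bounds gives Eq. (10). ∎

For $W=0$, which includes every unidirectional quench, the argument simplifies and gives more. Now $u_0(t)$ equals $u$ up to a phase for any $J_\perp$, and

$$
\|h'(t)u\|=\tfrac12|\lambda_x-\lambda_y|\,\|\xi u\|\le\gamma .
$$

Hence $\|u_\eta-u_0\|\le|\eta|\gamma t_*$. We may take $\Lambda=L$ and $J_\perp=1$, so that the condensate is a ground state for all $\epsilon\le1/6$. Whenever $\epsilon t_*\le\sqrt L/C$, part (e) gives

$$
N\ge\frac{L}{C\epsilon^2t_*^2}\log\frac1\delta,
$$

with an absolute constant $C$. No analysis of the snapshots, including their higher correlations, avoids this cost.

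***Local correlations beyond currents.* —** Finally, consider a single species and a fixed $\kappa>0$. Let $\mathcal P$ be an $s\times s$ patch with a chosen spanning tree. Assume that the moduli of the hoppings on the tree are known and are at least $J_{\min}>0$. We express observables in the gauge where these hoppings are positive, so their phases need not be known.

**Theorem 3.** *Let $O$ be any number-conserving polynomial in the operators $b_{\bf r},b^\dagger_{\bf r}$ of $\mathcal P$. Then $\langle O\rangle$ can be estimated to within $\epsilon$, simultaneously for all such translates of the patch and with probability at least $1-\delta$, from*

$$
N\le C\,\epsilon^{-2}\log^C(1/\epsilon)\,\log(L/\delta)
$$

*snapshots. Here $C$ depends only on $O,s,\kappa,J_{\min},\nu$. The interactions and the potential need not be known.*

*Proof.* (a) *Reduction to commutators.* Normal-order $O$ and treat each degree $g$ separately. Under commutation with one-body operators, the normal-ordered words of degree $g$ on $\mathcal P$ form the representation $\mathcal R\otimes\mathcal R^*$ of $\mathfrak{sl}(s^2)$. Here $\mathcal R$ is the irreducible $g$th symmetric power of $\mathbb C^{s^2}$ for bosons, or its $g$th exterior power for fermions. Hops along the tree, in both directions, generate this Lie algebra.

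Number the sites, and take $F=(b_1^\dagger)^gb_1^g$ for bosons or $F=n_1\cdots n_g$ for fermions. This is a highest-weight vector of $\mathcal R$ tensored with a lowest-weight vector $\omega_0$ of $\mathcal R^*$. Lowering operators annihilate $\omega_0$, so from $F$ they generate $\mathcal R\otimes\omega_0$. If the generated space contains $\mathcal R\otimes\omega$, the Leibniz rule shows that it contains $\mathcal R\otimes A\omega$ for every $A$ in the algebra. By irreducibility, it is all of $\mathcal R\otimes\mathcal R^*$.

Thus, up to a constant, $O$ is a fixed finite combination of operators $[X_1,[\dots,[X_p,F]]]$. Each $X_i$ is $E/|J|$ or $E^\dagger/|J|$ on a tree bond. Terms with $p=0$ are read directly from snapshots.

(b) *Selecting one hop with global controls.* At most $d=s(s+1)$ bonds of a given direction touch $\mathcal P$. The function $z({\bf r})=x+(s+1)y$ takes distinct values at their starting sites, and these values differ by less than $(s+1)^2$. In each round, use the phases

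$$
\varphi_{\bf r}=n\alpha z({\bf r})^2+\beta(x+y),\qquad n=0,\dots,d-1,\quad \beta\in\{0,\pm2\pi/3\},
$$

with $\alpha=\kappa t_{\min}/(s+1)^4$. The difference of any two such phases can be imprinted within the curvature bound.

These phases multiply $E_{{\bf r}\mu}$ by $e^{i\beta}\zeta_{\bf r}^n$, where

$$
\zeta_{\bf r}=\exp\{i\alpha[z({\bf r}+\hat\mu)^2-z({\bf r})^2]\}.
$$

Averaging $K^{(i)}+2D$ over $\beta$ with weight $e^{-i\beta}$ cancels both $D$ and the reverse hops. What remains is $-\sum_{\bf r}\zeta_{\bf r}^nE_{{\bf r}\mu}$.

For distinct parallel bonds touching $\mathcal P$, the arguments of $\zeta_{\bf r}$ differ by at least $2\alpha$ and by at most $2\alpha(s+1)^3<\pi$. The numbers $\zeta_{\bf r}$ are therefore at least $\alpha$ apart, wherever the patch lies. Take the Lagrange polynomial that equals 1 at a chosen $\zeta_{\bf r}$ and 0 at the others. The moduli of its coefficients sum to at most $(2/\alpha)^d$. Summing over $n$ with these coefficients leaves the single operator $-E_{{\bf r}\mu}$, together with hops that do not touch $\mathcal P$. Conjugate weights select $-E^\dagger_{{\bf r}\mu}$.

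(c) *Cost.* Equation (4) is linear in each commutator. Perform the selection from the innermost commutator outward. At every stage the operator is supported in $\mathcal P$, so the distant hops commute with it. Each nested commutator in (a) is thus a combination of a fixed number of signals $\Gamma$, with total weight at most $C(2/\alpha)^{dp}\le Ck^C$.

By the Lemma, the estimator of $\langle O\rangle$ has bias at most $Ck^C2^{-k}$ and variance at most $Ck^C/R$. Choose $k=O(\log(1/\epsilon))$ and take medians of the real and imaginary parts as before. Only the classical weights depend on the position of the patch, so one data set serves all translates. ∎

***Discussion.* —** Up to logarithms, the worst-case cost of imaging currents with smooth controls in a bounded time is $\min(L,1/\kappa)/\epsilon^2$. Any fixed nonzero curvature reduces the dependence on system size from linear to logarithmic. No other potential of the same curvature improves on the parabola by more than logarithmic factors. The size-independent cost per observable, found numerically for free evolution in Ref. [8], thus holds rigorously with unknown interactions present. It extends to kinetic energies, local current correlations and pair correlations of a single species.

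The bounded duration matters. Suppose that during the hold $D$ consists only of a known, uniform on-site interaction $U$. Holding for a multiple of the revival time $2\pi/|U|$ then cancels it exactly [16]. A long hold can reach $\alpha=\pi/4$ in an arbitrarily weak trap, so that $|I|\le4$ in Eq. (9). The proof of Theorem 1 then gives $N\le C\epsilon^{-2}\log^6(1/\epsilon)\log(L/\delta)$, independent of $\kappa$.

Our results assume a single band, sudden switching, calibrated phase profiles and number-resolved imaging. The lower bound concerns protocols that are not told the gauge field. We have not optimized the constants or the logarithmic powers, and those in Theorem 3 grow rapidly with the patch size. Where a superlattice is available and interactions can be removed, double-well readout remains cheaper. Whether unknown interactions make some power of $\log(1/\epsilon)$ unavoidable is left open.

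---

[1] M. Killi and A. Paramekanti, arXiv:1204.5184.

[2] M. Killi, S. Trotzky, and A. Paramekanti, arXiv:1210.4554.

[3] S. Trotzky *et al.*, Nat. Phys. **8**, 325 (2012); M. Atala *et al.*, Nat. Phys. **10**, 588 (2014).

[4] S. Keßler and F. Marquardt, Phys. Rev. A **89**, 061601(R) (2014).

[5] A. Impertro *et al.*, Phys. Rev. Lett. **133**, 063401 (2024).

[6] M. Gluza and J. Eisert, Phys. Rev. Lett. **127**, 090503 (2021).

[7] J. Denzler, A. A. Mele, E. Derbyshire, T. Guaita, and J. Eisert, arXiv:2309.12933.

[8] M. Kiser, M. McGinley, and D. Malz, arXiv:2510.23591.

[9] M. C. Tran, D. K. Mark, W. W. Ho, and S. Choi, Phys. Rev. X **13**, 011049 (2023).

[10] L. Su, M. Szurek, A. Douglas, C. B. Dag, and M. Greiner, arXiv:2608.09924; C. Weitenberg, L. Asteria, O. Carlsson, A. Bohrdt, and F. Grusdt, arXiv:2602.12142.

[11] M. J. Mark *et al.*, New J. Phys. **13**, 085008 (2011).

[12] D. Stilck França, L. A. Markovich, V. V. Dobrovitski, A. H. Werner, and J. Borregaard, arXiv:2205.09567.

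[13] T. Möbus, A. Bluhm, M. C. Caro, A. H. Werner, and C. Rouzé, arXiv:2307.15026.

[14] N. Schuch, S. K. Harrison, T. J. Osborne, and J. Eisert, Phys. Rev. A **84**, 032309 (2011).

[15] T. Kuwahara, T. V. Vu, and K. Saito, Nat. Commun. **15**, 2520 (2024).

[16] M. Greiner, O. Mandel, T. W. Hänsch, and I. Bloch, Nature **419**, 51 (2002).
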